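# The sharp $L^p$ bound for martingales with bounded square function, $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolyarov, Vasyunin, Zatitskiy and Zlotnikov found the best constant $c_p$ in $\|M_\infty-M_0\|_p\le c_p\|S(M)\|_\infty$ for $1\le p\le2$. We determine it for every $p>2$, as the terminal value of an explicit one-dimensional initial value problem. It is strictly smaller than the bound given by their reduction to BMO, and it is unchanged for Hilbert-space-valued martingales. We deduce closed-form bounds, the expansion $c_p^p=e^{-1}\Gamma(p+1)\big(1+\frac1{2p}+O(p^{-2})\big)$, and $10.195<c_4^4<10.205$.

## 1. Known results and new results

For a martingale $M=(M_n)_{n\ge0}$ on an arbitrary filtration, let $S(M)=(\sum_{n\ge1}|M_n-M_{n-1}|^2)^{1/2}$. Let $c_p$ be the least constant such that
$$\|M_\infty-M_0\|_p\le c_p\|S(M)\|_\infty \tag{1}$$
for all real martingales.

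Stolyarov, Vasyunin, Zatitskiy and Zlotnikov [5, 6] showed that the monotone rearrangement of $M_\infty$ has $\mathrm{BMO}([0,1])$ norm at most $\|S(M)\|_\infty$. For suitably regular $f$, they proved that the resulting bound for $\mathbb Ef(M_\infty)$ is sharp when $f''$ is monotone, or first increases and then decreases [6, Theorem 1.10]. They obtained $c_p=1$ for $1\le p\le2$ [6, Corollary 1.11].

For $p>2$, the second derivative of $|t|^p$ first decreases and then increases, so their sharpness theorem does not apply. The best previous bounds known to me are
$$\int_0^\infty|t-1|^pe^{-t}\,dt\ \le\ c_p^p\ \le\ \tfrac12\Gamma(p+1). \tag{2}$$
The lower bound comes from the construction in [6, Lemma 3.4]. The upper bound combines the BMO embedding with the sharp inequality of Slavin and Vasyunin [4, Theorem 2.1]. For $p=4$, (2) reads $9\le c_4^4\le12$. For Hilbert-space-valued martingales, Burkholder's inequality [1] gives (1) with constant $p-1$.

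From now on $p>2$. For $x\ge0$ put
$$W(x)=\int_0^\infty|x-1+t|^pe^{-t}\,dt,\qquad \delta(x)=\frac{2x}{1+x^2}.$$
Call $v$ a *candidate* if it is continuous on $(0,\infty)$, differentiable on $(0,1)$, and equal to $W$ on $[1,\infty)$. For $a>0$ write $\tilde v(a,r)=r^pv(a/r)$, extended continuously by $\tilde v(a,0)=a^p$. Define
$$Tv(x)=\min_{\delta(x)\le d\le1}\frac{v(x)-\tilde v\big(d-x,\sqrt{1-d^2}\big)}{d},\qquad 0<x<1.$$

**Theorem 1.** *There is exactly one candidate $v_p$ satisfying*
$$v_p'=Tv_p\quad\text{on }(0,1). \tag{3}$$
*It extends continuously to $0$, and*
$$c_p^p=v_p(0).$$
*More generally, every martingale $X$ in a Hilbert space with $X_0=x$ and $S(X)\le1$ satisfies $\mathbb E|X_\infty|^p\le v_p(|x|)$. This is sharp for every value of $|x|$, already for real martingales.*

Equation (3) is an initial value problem, solved from $x=1$ downwards with no free parameter. Indeed,
$$b(x,d):=\frac{d-x}{\sqrt{1-d^2}}\quad\text{increases in }d,\qquad b(x,\delta(x))=x. \tag{4}$$
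So $Tv(x)$ involves only the values of $v$ on $[x,\infty)$. It is Lipschitz in these values, in the supremum norm, with constant $2/\delta(x)$. Hence Picard iteration converges on every $[\varepsilon,1]$. We also prove
$$(1+\varepsilon^2)^{-p/2}v_p(\varepsilon)\le c_p^p\le v_p(\varepsilon). \tag{5}$$

I do not have an elementary formula for $v_p(0)$, but the following estimates are explicit.

**Theorem 2.**

(a) *For every $p>2$,*
$$\Gamma(p+1)\,e^{-1+\frac1{2p}}\ \le\ c_p^p\ \le\ \frac{\Gamma(p+1)}{e-\int_0^1t^pe^t\,dt}\ <\ \frac{\Gamma(p+1)}2 .$$

(b) *As $p\to\infty$,*
$$c_p^p=\frac{\Gamma(p+1)}{e}\Big(1+\frac1{2p}+O(p^{-2})\Big).$$

(c) *We have $10.195<c_4^4<10.205$. Thus $c_4=1.787$ to three decimal places.*

The framework is Burkholder's method, as in [3, Chapter 8] and [6, Section 2]. The main new step is Proposition 9. It shows that the optimal jump crosses the origin and does not decrease the ratio of $|X|$ to the remaining allowance for the square function. This turns the Bellman equation, which allows jumps in both directions as well as diffusion, into (3).

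## 2. The Bellman function

Let $\mathcal M$ be the class of real martingales with finitely many steps and values, $M_0=0$, and $S(M)\le1$. Define
$$U(x,s)=\sup_{M\in\mathcal M}\mathbb E|x+sM_\infty|^p,\qquad u(x)=U(x,1).$$
The first lemma also follows from [4] and [6]. We give a direct proof.

**Lemma 3.** *$u(x)\le W(x)$ for $x\ge1$.*

*Proof.* Let $X=x+M$ with $M\in\mathcal M$. We first show that, whenever $X_0\le\lambda+1$,
$$\mathbb E(X_\infty-\lambda)_+^2\le2\,\mathbb E(X_\infty-\lambda)_+. \tag{6}$$
The function $g(t)=(t-\lambda)_+^2-2(t-\lambda)_+$ is nonpositive for $t\le\lambda+1$, and $g(t)\le(t-\lambda-1)^2-1$ everywhere. Let $\tau$ be the first $n$ with $X_n>\lambda+1$. On $\{\tau=\infty\}$ we have $g(X_\infty)\le0$. On $\{\tau<\infty\}$ we have $0<X_\tau-\lambda-1\le X_\tau-X_{\tau-1}$, so
$$\mathbb E\big[(X_\infty-\lambda-1)^2\mid\mathcal F_\tau\big]\le\mathbb E\Big[\sum_{n\ge\tau}(X_n-X_{n-1})^2\,\Big|\,\mathcal F_\tau\Big]\le1.$$
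This proves (6).

Put $I(\lambda)=\mathbb E(|X_\infty|-\lambda)_+^2$. For $0\le\lambda\le x-1$,
$$I(\lambda)\le\mathbb E(X_\infty-\lambda)^2\le(x-\lambda)^2+1.$$
For $\lambda\ge x-1$, applying (6) to $X$ and $-X$ gives $I\le-I'$, hence $I(\lambda)\le2e^{x-1-\lambda}$.

In both ranges the bound equals $\int_0^\infty(x-1+t-\lambda)_+^2e^{-t}dt$. Integrating against $\frac12p(p-1)(p-2)\lambda^{p-3}d\lambda$ gives $\mathbb E|X_\infty|^p\le W(x)$. ∎

By Lemma 3 and the triangle inequality, $U$ is finite on $\mathbb R^2$. It is convex, hence locally Lipschitz. It is even in each variable and homogeneous of degree $p$. Also $U(x,0)=|x|^p$, and a single step $\pm1$ shows that $u(x)>|x|^p$.

A function $G$ on $\mathbb R\times[0,\infty)$ satisfies the *tangent inequality* at $(x,s)$ if, for some slope $\ell$,
$$G\big(x-d,\sqrt{s^2-d^2}\big)\le G(x,s)-\ell d\qquad\text{for all }|d|\le s. \tag{7}$$

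**Lemma 4.**

(i) *$u$ is $C^1$, $u'$ is locally Lipschitz, and $U$ satisfies (7) with $\ell=U_x(x,s)$.*

(ii) *If $G(x,s)\ge|x|^p$ and $G$ satisfies (7) everywhere, then $u(x)\le G(x,1)$.*

(iii) *$u\ge W$ on $[0,\infty)$, with equality on $[1,\infty)$.*

*Proof.* (i) Put $g(d)=U(x-d,\sqrt{1-d^2})$. Take a centred first step with values $-d_1,-d_2$, where $-1\le d_1<0<d_2\le1$, and continue almost optimally. This gives
$$\frac{g(d_2)-g(0)}{d_2}\le\frac{g(d_1)-g(0)}{d_1},$$
so (7) holds at $(x,1)$ for some $\ell$. Since $U$ is locally Lipschitz,
$$u(x-d)\le u(x)-\ell d+Cd^2,$$
with $C$ locally uniform in $x$. As $u$ is convex, it follows that $u$ is differentiable, $\ell=u'(x)$, and locally $0\le u''\le2C$ as distributions. Homogeneity gives (7) for every $s$.

(ii) For $M\in\mathcal M$ put $s_n=(1-\sum_{k\le n}(M_k-M_{k-1})^2)^{1/2}$. By (7), $G(x+M_n,s_n)$ is a supermartingale, and it dominates $|x+M_n|^p$.

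(iii) Taking $d=s=1$ in (i) gives $u-u'\ge|x-1|^p$. Multiply by $e^{-x}$, integrate to $\infty$, and use $u\ge0$. This gives $u\ge W$. Lemma 3 gives equality on $[1,\infty)$. ∎

Write
$$\phi(x,d)=u(x)-d\,u'(x)-U\big(d-x,\sqrt{1-d^2}\big)\ge0,\qquad |d|\le1.$$
Call $d$ a *contact* at $x$ if $\phi(x,d)=0$. Call $x$ *regular* if $u''(x)$ exists; almost every $x$ is regular. Set
$$h=pu-xu',\qquad \Delta=h-u''.$$
Homogeneity and convexity give
$$h(x)=U_s(x,1)\ge U(x,1)-U(x,0)>0.$$
At a regular point, $\phi(x,d)=\frac12\Delta(x)d^2+o(d^2)$, so $\Delta(x)\ge0$.

**Lemma 5.** *If $x_0$ is regular and $\Delta(x_0)>0$, then there is a nonzero contact at $x_0$.*

*Proof.* We use the bump construction from Perron's method; compare [2, Section 4]. Suppose $\phi(x_0,d)>0$ for all $d\ne0$.

The function $U(x,s)=s^pu(x/s)$ has a second-order Taylor polynomial $P$ at $z_0=(x_0,1)$. Put $\eta=\Delta(x_0)/4$ and $Q(z)=P(z)+\eta|z-z_0|^2$. Then $Q_{xx}-Q_s/s=-2\eta$ at $z_0$. Uniformly near $z_0$,
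$$Q\big(x-d,\sqrt{s^2-d^2}\big)-Q(x,s)+d\,Q_x(x,s)=\tfrac12d^2\big(Q_{xx}-Q_s/s\big)(x,s)+O(|d|^3).$$
Choose an open disc $B$ about $z_0$ so small that:

- $Q(z)\ge U(z)+\frac\eta2|z-z_0|^2$ on $B$;
- the displayed expression is nonpositive whenever $(x,s)$ and $(x-d,\sqrt{s^2-d^2})$ both lie in $B$.

Let $G_\varepsilon=\min(U,Q-\varepsilon)$ on $B$ and $G_\varepsilon=U$ elsewhere. The set $E_\varepsilon=\{G_\varepsilon<U\}$ contains $z_0$ and shrinks to $z_0$ as $\varepsilon\downarrow0$. Since $u(x_0)>|x_0|^p$, we have $G_\varepsilon(x,s)\ge|x|^p$ everywhere for small $\varepsilon$.

Outside $E_\varepsilon$, the function $G_\varepsilon$ inherits (7) from $U$. At $z\in E_\varepsilon$ take $\ell=Q_x(z)$. Then (7) holds for every jump landing in $B$. Suppose it fails for jumps landing outside $B$, along a sequence $\varepsilon\to0$. Passing to a subsequence gives $d_0\ne0$ with $\phi(x_0,d_0)\le0$, contrary to assumption.

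So Lemma 4(ii) applies for small $\varepsilon$. It gives $u(x_0)\le u(x_0)-\varepsilon$, a contradiction. ∎

## 3. Locating the optimal jump

The idea is to vary $x$ while keeping the landing point on a fixed ray, along which $U$ is determined by homogeneity.

Fix $\beta\in[-\pi/2,\pi/2]$. For $|x|<1$ there are unique $d=d_\beta(x)\in[-1,1]$ and $\rho=\rho_\beta(x)>0$ with
$$\big(d-x,\sqrt{1-d^2}\big)=\rho(\sin\beta,\cos\beta).$$
For fixed $x$, the map $\beta\mapsto d_\beta(x)$ is an increasing bijection onto $[-1,1]$. Differentiating $x^2+2x\rho\sin\beta+\rho^2=1$ and $d=x+\rho\sin\beta$ gives
$$\frac{\rho'}\rho=-\frac d{1-xd},\qquad d'=\frac{1-d^2}{1-xd}.$$
For a function $v$ put $F_\beta^v=\rho^{-p}(v-d\,v')$. Wherever $v''$ exists,
$$(F_\beta^v)'=\frac{d}{(1-xd)\rho^p}\Big(pv-xv'-v''-d\big[(p-1)v'-xv''\big]\Big). \tag{8}$$
For $v=u$, the expression in large parentheses is $\Delta-d\,h'$. Moreover,
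$$F_\beta^u(x)=U(\sin\beta,\cos\beta)+\rho^{-p}\phi(x,d_\beta(x)). \tag{9}$$
Thus $F_\beta^u$ attains its minimum over $(-1,1)$ at every $x$ where $d_\beta(x)$ is a contact.

For $0\le x<1$ let
$$D(x)=\max\{d\in[0,1]:\phi(x,d)=0\}.$$
This function is upper semicontinuous, because $\phi$ is continuous.

**Lemma 6.** *At every regular $x\in(0,1)$ we have $h'>0$ and $\Delta=Dh'$. Consequently,*
$$(F_\beta^u)'=\frac{d_\beta\,(D-d_\beta)\,h'}{(1-xd_\beta)\rho_\beta^p}. \tag{10}$$

*Proof.* By (8) and (9), every nonzero contact $d$ at $x$ satisfies
$$\Delta=d\,h'. \tag{11}$$
If there is no nonzero contact, Lemma 5 shows that (11) holds with $d=0$. So (11) always holds for some $d\in[-1,1]$.

Let $N=(p-1)u'-xh$. This function is locally Lipschitz, and $N(0)=0$. Since $h'=N+x\Delta$, (11) gives
$$h'=\frac N{1-xd},\qquad N'=(p-2)h-\frac{(p-1)d+x}{1-xd}\,N.$$
Hence $N'=(p-2)h+\alpha N$ almost everywhere, for a measurable $\alpha$ with $|\alpha(x)|\le p/(1-x)$. Because $(p-2)h>0$, an integrating factor shows that $N>0$ on $(0,1)$. Therefore $h'>0$ at regular points.

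If $\Delta>0$, the only nonzero contact is $\Delta/h'>0$. If $\Delta=0$, there is no nonzero contact, by (11). In both cases $\Delta=Dh'$. ∎

**Corollary 7.** *For $x\ge0$,*
$$0\le w(x):=\frac{u'(x)}{u(x)}\le\min\Big(1,\frac{px}{1+x^2}\Big). \tag{12}$$
*Hence, on each circle $a^2+s^2=\mathrm{const}$, $U(a,s)$ is a nonincreasing function of $|a|$.*

*Proof.* Since $u$ is even and convex, $w\ge0$. The inequality $\phi(x,1)\ge0$ gives $w\le1$.

By Lemma 6, $h$ increases on $[0,1]$. For $x\ge1$, Lemma 4(iii) and integration by parts give
$$h(x)=p(p-1)\int_0^\infty t(x-1+t)^{p-2}e^{-t}\,dt,$$
which also increases. Since $u''\le h$ almost everywhere and $u'(0)=0$, we get $u'\le xh$. This is equivalent to $w\le px/(1+x^2)$. It says that $u(x)(1+x^2)^{-p/2}$ is nonincreasing, which gives the last assertion by homogeneity and continuity. ∎

Next consider the jump $d=\delta(x)$, for $0\le x<1$. Put
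$$r=\sqrt{1-\delta^2}=\frac{1-x^2}{1+x^2}=1-x\delta,\qquad \bar w=\frac{1-r^p}{\delta},\qquad \bar w(0)=0.$$
The function $\bar w$ is smooth on $[0,1)$. By (4),
$$\phi(x,\delta(x))=\delta\,u\,(\bar w-w). \tag{13}$$
Define
$$\Psi(x,y)=\frac{p-(x+(p-1)\delta)\,y}{r}-y^2.$$

**Lemma 8.** *$\bar w'<\Psi(x,\bar w)$ on $(0,1)$.*

*Proof.* We have $\delta'=r(1+r)$, $r'=-\delta(1+r)$ and $x/\delta=1/(1+r)$. These give
$$\bar w'=pr^{p-1}(1+r)-\frac{r(1-r^p)}{1-r},\qquad \Psi(x,\bar w)=pr^{p-1}+\frac{1-r^p}{1+r}-\frac{(1-r^p)^2}{1-r^2}.$$
Writing $r=e^{-t}$ with $t>0$, we obtain
$$\Psi(x,\bar w)-\bar w'=\frac{r^2-r^{2p}}{1-r^2}-(p-1)r^p=r^p\Big(\frac{\sinh((p-1)t)}{\sinh t}-(p-1)\Big).$$
This is positive because $p-1>1$. ∎

**Proposition 9.** *$D(x)\ge\delta(x)$ for all $x\in[0,1)$.*

*Proof.* The set $\{D\ge\delta\}$ is closed in $[0,1)$ and contains $0$. If the claim fails, there are therefore $x_0<x_1$ with $D(x_0)\ge\delta(x_0)$ and $D<\delta$ on $(x_0,x_1)$.

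*Case 1: $D(x_0)>\delta(x_0)$.* Choose $\beta$ with $d_\beta(x_0)=D(x_0)$. Just to the right of $x_0$ we have $d_\beta>\delta>D$. By (10), the locally Lipschitz function $F_\beta^u$ strictly decreases there. But by (9) it has a minimum at $x_0$, a contradiction.

*Case 2: $D(x_0)=\delta(x_0)$.* By (13), $y=\bar w-w$ is nonnegative and vanishes at $x_0$. (If $x_0=0$, both $w$ and $\bar w$ vanish there.) Almost everywhere on $(x_0,x_1)$, Lemma 6 gives $\Delta<\delta h'$, that is,
$$r\,u''>pu-(x+(p-1)\delta)\,u'.$$
Equivalently, $w'>\Psi(x,w)$. With Lemma 8, this gives $y'<Cy$ almost everywhere just to the right of $x_0$, for some constant $C$. So $e^{-Cx}y$ strictly decreases from $0$, contradicting $y\ge0$. ∎

## 4. Proof of Theorem 1

**Existence.** By Lemma 4, $u$ is a candidate. The inequality $\phi\ge0$ gives $u'\le Tu$. By Proposition 9, the contact $D(x)$ is admissible in the minimum defining $Tu(x)$. Hence $u'=Tu$.

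**Uniqueness** follows from a comparison principle.

**Lemma 10.** *If candidates $v_1,v_2$ satisfy $v_1'\ge Tv_1$ and $v_2'\le Tv_2$ on $(0,1)$, then $v_1\le v_2$.*

*Proof.* Otherwise, for some $\varepsilon>0$, the difference $v_1-v_2$ attains a positive maximum $\mu$ over $[\varepsilon,\infty)$ at a point $x<1$. Let $d$ be a minimizer for $Tv_1(x)$. Since $b(x,d)\ge x$,
$$(v_1-v_2)'(x)\ge\frac{\mu-(1-d^2)^{p/2}\mu}{d}>0.$$
This contradicts maximality. ∎

Thus $v_p=u$ on $[0,\infty)$.

**The martingale inequality.** We may regard the Hilbert space as real. Let $x=|x|\theta$ with $|\theta|=1$. For a vector $\xi$ with $|\xi|\le s$, put $\xi_1=\langle\xi,\theta\rangle$. The two points
$$\big(|x+\xi|,\sqrt{s^2-|\xi|^2}\big)\quad\text{and}\quad\big(|x|+\xi_1,\sqrt{s^2-\xi_1^2}\big)$$
lie on the same circle about the origin, and $|x+\xi|\ge\big||x|+\xi_1\big|$. Corollary 7 and Lemma 4(i) give
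$$U\big(|x+\xi|,\sqrt{s^2-|\xi|^2}\big)\le U(|x|,s)+U_x(|x|,s)\langle\xi,\theta\rangle.$$
The last term vanishes when $x=0$.

Now let $X_0=x$ and $S(X)\le1$, and put $s_n=(1-\sum_{k\le n}|X_k-X_{k-1}|^2)^{1/2}$. Each $X_n$ is bounded, so the last inequality shows that $U(|X_n|,s_n)$ is a supermartingale. Hence $\mathbb E|X_n|^p\le u(|x|)$. The martingale is $L^2$-bounded, so it converges almost surely, and Fatou's lemma gives $\mathbb E|X_\infty|^p\le u(|x|)$.

Sharpness holds by the definition of $u$. In particular $c_p^p=u(0)$. Integrating (12) gives (5). ∎

## 5. Proof of Theorem 2(a) and (b)

Note that $u(1)=W(1)=\Gamma(p+1)$.

**Upper bound.** For $\beta=\pi/2$ we have $d_\beta=1$ and $\rho_\beta=1-x$. By (10), $(u-u')/(1-x)^p$ is nonincreasing on $[0,1)$. Since $u'(0)=0$,
$$u-u'\le u(0)(1-x)^p.$$
Multiplying by $e^{1-x}$ and integrating over $[0,1]$ gives
$$e\,u(0)-\Gamma(p+1)\le u(0)\int_0^1t^pe^t\,dt.$$
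The last integral is strictly less than $\int_0^1t^2e^tdt=e-2$. This proves the second and third inequalities in (a).

**Lower bound.** Put $m(x)=\min(1,px)$. Since $\int_0^1m=1-\frac1{2p}$,
$$\log\frac{c_p^p}{\Gamma(p+1)}=-\int_0^1w=-1+\frac1{2p}+\int_0^1(m-w). \tag{14}$$
By (12) we have $w\le m$, which completes (a).

**Asymptotics.** Let $\Lambda(x)=\int_0^{|x|}m$. This function is even and $1$-Lipschitz, and $\Lambda'$ is $p$-Lipschitz. Fix $x\in(0,1)$, and put $d=D(x)$ and $r=\sqrt{1-d^2}$. Then $d\ge\delta(x)>x$, and
$$1-d\,w(x)=\frac{U(d-x,r)}{u(x)}.$$

Suppose first that $d\ge\frac12$. Since $U$ is even and convex in its first variable, $U(d-x,r)\le U(d,r)$. Corollary 7 gives
$$U(d,r)\le U\big(\tfrac12,\tfrac{\sqrt3}2\big)=(\tfrac34)^{p/2}u(1/\sqrt3)\le e\,(\tfrac34)^{p/2}u(x).$$
Hence $w(x)\ge d\,w(x)\ge1-e(3/4)^{p/2}$.

Now suppose that $d<\frac12$. Then $1/r\le1+d^2$, so $x\le b(x,d)\le d-x+d^3$. Using $w\le m$, we get
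$$\log(1-d\,w(x))\le-\tfrac12pd^2+\Lambda(d-x)-\Lambda(x)+d^3. \tag{15}$$

- If $d\ge8/p$, the right side of (15) is at most $-2d\le\log(1-d)$. Thus $w(x)\ge1\ge m(x)$.
- If $d<8/p$, then $x<8/p$. By Taylor's inequality for $\Lambda(x-d)$, the right side of (15) is at most $-d\,m(x)+d^3$. The left side is at least $-d\,w(x)-d^2$. Thus $m(x)-w(x)\le d+d^2\le12/p$.

Together these cases give
$$0\le\int_0^1(m-w)\le\frac{96}{p^2}+e\,(3/4)^{p/2}.$$
With (14), this proves (b). ∎

## 6. Proof of Theorem 2(c)

Let $p=4$, so that $W(x)=x^4+6x^2+8x+9$. Put $H(x)=1+2x^2-x^4$. Write $r=\sqrt{1-d^2}$, $b=b(x,d)$, and
$$\phi_v(x,d)=v(x)-d\,v'(x)-r^4v(b),$$
understood as a limit at $d=1$. For $d\ge x$, expanding gives
$$\phi_H(x,d)=2d^2(d-2x)^2,\qquad \phi_W(x,d)=4(1-d)J(x,d), \tag{16}$$
where
$$J(x,d)=2x(1+d+d^2)-d(1-d)(2+d)-2(d-x)(1+d)r.$$

**The ratio $W/H$.** We have $(W/H)'=8q/H^2$, where
$$q(x)=2x^5+3x^4+5x^3-2x^2-3x+1.$$
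The derivative $q'$ is convex on $[0,0.46]$ and negative at both endpoints, so $q$ decreases there. Also $0<q(0.337)<0.001$ and $q(0.338)<0$. Thus $q$ has a zero $k\in(0.337,0.338)$, and $W/H$ increases on $[0,k]$ and decreases on $[k,0.46]$.

Since $(W/H)(0.337)<10.2042$ and $(W/H)'<0.008$ on $[0.337,k]$,
$$K:=W(k)/H(k)<10.205.$$
Also $(W/H)(0.3)=10.1954\ldots$ and $(W/H)(0.375)=10.1972\ldots$. Hence
$$\mu:=\min_{[0.3,\,0.375]}W/H>10.195.$$

**Lower bound.** Let $g=u/H$. By Lemma 4(iii), $g\ge\mu$ on $[0.3,0.375]$. For $0<x\le0.3$ take $d=2x$, so that $b=x/\sqrt{1-4x^2}\in(x,0.375]$. The relations $\phi(x,2x)\ge0$ and $\phi_H(x,2x)=0$ give
$$2xH(x)g'(x)\le r^4H(b)\big(g(x)-g(b)\big).$$
Suppose $g(\varepsilon)<\mu$ for some $\varepsilon\in(0,0.3)$. Let $x$ be the largest minimizer of $g$ on $[\varepsilon,0.375]$. Then $x<0.3$ and $g(b)>g(x)$, so $g'(x)<0$, which is impossible. Letting $\varepsilon\to0$ gives $c_4^4=g(0)\ge\mu$.

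**Upper bound.** Let $v=KH$ on $(0,k]$ and $v=W$ on $[k,\infty)$. This is a $C^1$ candidate with $v(0+)=K$. By Lemma 10, it suffices to show that $\phi_v(x,d)\ge0$ for $0<x<1$ and $\delta(x)\le d\le1$.

*Case 1: $x\ge k$.* Here $b\ge k$, so $\phi_v=\phi_W$. Also $d\ge\delta(0.337)>0.6$. The function $J$ increases in $x$, and Cauchy–Schwarz gives $2r\le2.66-1.75d$. Therefore
$$J(x,d)\ge J(0.337,d)\ge2.75d^3+0.17425d^2-3.67933d+1.57042.$$
This cubic is convex for $d\ge0$. Its tangent line at $0.65$ is $0.007694875+0.03282(d-0.65)$, which is positive on $[0.6,1]$. So $\phi_v\ge0$.

*Case 2: $x<k$ and $b\le0.46$.* Here $v(b)\le KH(b)$, so $\phi_v\ge K\phi_H\ge0$ by (16).

*Case 3: $x<k$ and $0.46<b\le\infty$.* Put $\beta=\arctan b$. For $y\in[x,k]$,
$$b(y,2y)=\frac y{\sqrt{1-4y^2}}<0.46,$$
so $d_\beta(y)>2y$. For the function $H$, the expression in large parentheses in (8) equals $8y(2y-d_\beta(y))$, which is negative. Thus $F_\beta^v$ decreases on $[x,k]$, and
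$$F_\beta^v(x)\ge F_\beta^v(k)\ge\tilde v(\sin\beta,\cos\beta).$$
The second inequality is Case 1 at the point $k$; it applies because $b>k$ implies $d_\beta(k)\ge\delta(k)$. Hence $\phi_v(x,d)\ge0$.

Therefore $10.195<\mu\le c_4^4\le K<10.205$. ∎
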